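\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A sharp threshold for uniqueness of ergodic pairs]{Ergodic pairs for fractional Hamilton-Jacobi equations in the whole space: a sharp threshold for uniqueness.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the ergodic problem $\Ds u+|Du|^m=f-\lambda$ in $\R^N$, where $1/2<s<1$, $m>1$, and $f$ is coercive and locally H\"older continuous, with growth of order at most $\gamma<m(2s-1)$. Biswas and Topp constructed the smallest constant $\lambda$ admitting a solution bounded from below, and left open whether it is the only one. We answer this question. The admissible constants form a compact interval, which reduces to a point if $N=1$, if $f$ is radial, or if $\gamma\le m(1-\frac1{2s})$. For $N\ge2$ and each larger $\gamma$, we construct a smooth $f$ for which the interval has positive length. We also find the exact threshold when a lower growth rate of $f$ is prescribed.
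\end{abstract}

\maketitle

\section{Introduction.}

Let $N\ge1$, $s\in(1/2,1)$ and $m>1$, and write $\jb{x}=(1+|x|^2)^{1/2}$. The \textsl{fractional Laplacian} is the operator
\begin{equation}\label{defDs}
\Ds u(x)=\frac{C_{N,s}}2\int_{\R^N}\frac{2u(x)-u(x+z)-u(x-z)}{|z|^{N+2s}}\,dz,
\end{equation}
with the usual constant $C_{N,s}>0$. Let $L^1_\omega$ be the space with norm $\|u\|_\omega=\int|u|\jb{x}^{-N-2s}dx$. The integral \eqref{defDs} converges on the class $\X$ of functions in $L^1_\omega$ which, on each ball, are $C^{2s+\alpha}$ for some $\alpha>0$.

An \textsl{ergodic pair} is a pair $(u,\lambda)\in\X\times\R$ such that
\begin{equation}\label{E}\tag{${\bf E}$}
\F[u]:=\Ds u+|Du|^m=f-\lambda\quad\mbox{in }\R^N,\qquad \inf_{\R^N}u>-\infty .
\end{equation}
We call $\lambda$ an \textsl{ergodic constant}, and denote by $\Sigma(f)$ the set of such constants. This is the Bellman equation for the long-run average control of a $2s$-stable process by a drift. The lower bound on $u$ takes the place of the blow-up condition imposed on bounded domains in \cite{LL,QT}. We assume that $f$ is locally H\"older continuous, that $f(x)\to+\infty$ as $|x|\to\infty$, and that
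\begin{equation}\label{H}\tag{${\bf H}$}
C^{-1}|x|^\beta-C\le f(x)\le C\jb{x}^\gamma,\qquad\mbox{where}\quad 0\le\beta\le\gamma<m(2s-1).
\end{equation}
All these conditions are included whenever we refer to \eqref{H}. For $\beta=0$ the lower bound is no restriction.

For the second-order equation one expects a single ergodic pair, up to adding constants to $u$. Barles and Meireles \cite{BM} proved this for $m\ge2$ and every locally Lipschitz coercive $f$. Arapostathis, Biswas and Caffarelli \cite{ABC} proved it for $1<m<2$ when $|Df|\le C(1+|f|^{2-1/m})$.

The fractional problem was studied by Biswas and Topp \cite{BT}. They showed that the \textsl{critical value}
\begin{equation}\label{crit}
\lambda_-(f)=\inf\big\{\lambda:\ \F[v]\ge f-\lambda\ \mbox{in the viscosity sense, for some }0\le v\in C(\R^N)\cap L^1_\omega\big\}
\end{equation}
is an ergodic constant, and that the corresponding solution is unique up to an additive constant. We denote it by $u_-$, normalized by $\min u_-=0$. They also showed that the bound $\gamma<m(2s-1)$ is optimal for existence. In the introduction of \cite{BT} they explain that they can neither prove that $\Sigma(f)=\{\lambda_-\}$ nor give an example to the contrary. The question is recorded as open in \cite[Section 1.1]{QT}.

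Our first result describes the set of ergodic constants.

\begin{teo}\label{teo1}
Assume \eqref{H}. Then $\Sigma(f)$ is a compact interval $[\lambda_-,\lambda_+]$. Every ergodic pair $(u,\lambda)$ satisfies $|Du(x)|\le C\jb{x}^{\gamma/m}$. Moreover, $\lambda=\lambda_-$ if and only if $u\le C(1+u_-)$ in $\R^N$ for some $C>0$.
\end{teo}

Whether this interval can be nondegenerate is decided by the exponent
\begin{equation}\label{gammabeta}
\gamma_\beta=\frac{m(2s-1)+\beta(m+2s-1)}{2s}.
\end{equation}

\begin{teo}\label{teo2}
Assume \eqref{H} and one of the following conditions:
\begin{itemize}
\item[$(i)$] $\gamma\le\gamma_\beta$;
\item[$(ii)$] $N=1$;
\item[$(iii)$] $f$ is radially symmetric.
\end{itemize}
Then every ergodic pair has the form $(u_-+C,\lambda_-)$ with $C\in\R$.
\end{teo}

\begin{teo}\label{teo3}
Let $N\ge2$, $\beta\ge0$ and $\gamma_\beta<\gamma<m(2s-1)$. Then there exists $f\in C^\infty(\R^N)$ satisfying \eqref{H} for which $\lambda_-<\lambda_+$. In particular, \eqref{E} has a continuum of ergodic constants.
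\end{teo}

Thus, for $N\ge2$, uniqueness holds throughout the class \eqref{H} \textsl{if and only if} $\gamma\le\gamma_\beta$. When no rate of coercivity is prescribed, the threshold is
$$\gamma_0=\frac{m(2s-1)}{2s},$$
which is strictly smaller than the threshold for existence. At the other extreme, $\gamma_\beta>\beta$, so uniqueness holds whenever $f$ is comparable at infinity to a power $|x|^\gamma$ with $0<\gamma<m(2s-1)$. For $m\ge2$, a comparison with \cite{BM} shows that Theorem \ref{teo3} has no second-order analogue.

The strategy comes from the work of Quaas and Topp \cite{QT} on the censored fractional Laplacian in bounded domains. They construct a minimal solution by truncating the data, and use convexity to prove uniqueness in the growth class of that solution. Specifically, for two solutions $u,v$, the function $(1+\alpha)u-\alpha v$ is a supersolution, and $\mu v$, with $\mu<1$, is a subsolution \cite[Lemmas 3.4 and 5.4]{QT}. The first device goes back to Marcus and V\'eron \cite{MV}. We also borrow from \cite[Proposition 5.2]{QT} the observation that, where two functions touch, the nonlocal term controls their gap on any set of positive measure.

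In the whole space, these ideas reduce the problem to deciding whether a solution can outgrow $u_-$. For Theorem \ref{teo2}, we let the factor $\mu$ vary from point to point, and estimate the resulting nonlocal error by a gradient bound with the natural scaling. For Theorem \ref{teo3}, we construct a subsolution which outgrows a supersolution.

The following picture is only a guide to that construction. A chain of thin disjoint tubes runs to infinity, and $f$ is very large on their walls. The process can leave a tube cheaply only by a jump, and waiting for the jump is cheap only near the far end of the tube. From there it usually lands outside the chain, but occasionally it lands in the next tube. The odds are tuned so that the expected running cost is finite, while a terminal cost growing along the chain does not disappear in the limit.

\subsection{Related literature and further remarks.}
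The study of the second-order problem in $\R^N$ goes back to Bensoussan and Frehse \cite{BF}; see also Ichihara \cite{I}. A concave change of the unknown is the basis of the uniqueness proofs in \cite{BF,BM}, and our proof of case $(i)$ is a nonlocal version of it. Theorem \ref{teo3} shows that such an argument cannot cover the whole existence range.

For nonlocal equations with periodic data, uniqueness follows from compactness and the strong maximum principle \cite{BCCI,BKLT}. Br\"andle and Chasseigne \cite{BC} consider bounded, compactly supported kernels in $\R^N$, and obtain uniqueness under growth assumptions on the solution and further conditions on $f$. For \eqref{E}, the closest earlier result is \cite[Theorem 1.2]{BT}, which gives uniqueness among solutions satisfying a stochastic representation inequality. By Theorems \ref{teo2} and \ref{teo3}, this requirement is superfluous for $\gamma\le\gamma_\beta$, and cannot be dropped for $\gamma>\gamma_\beta$ when $N\ge2$.

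We treat only the model operator and Hamiltonian. We do not decide whether the solution associated with a given $\lambda>\lambda_-$ is unique up to a constant.

\smallskip

Section \ref{sectec} contains the growth and gradient estimates. Theorems \ref{teo1}, \ref{teo2} and \ref{teo3} are proved in Sections \ref{secset}, \ref{secuniq} and \ref{secnon}, respectively.

\section{Technical lemmas}\label{sectec}

We fix a radial function $\eta\in C_c^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ in $B_1$. The letters $c,C$ denote positive constants which may change from line to line.

Three elementary facts will be used repeatedly. First, $\F$ is convex. Second, if $u,v\in\X$ and $u-v$ has a global maximum at $x$, then $Du(x)=Dv(x)$ and
\begin{equation}\label{touch}
\F[u](x)-\F[v](x)=C_{N,s}\int_{\R^N}\frac{(u-v)(x)-(u-v)(y)}{|x-y|^{N+2s}}\,dy\ge0.
\end{equation}
Third, if $|D^2\varphi|\le A\rho^{-2}$ in $\R^N$, and either $|\varphi|\le A$ or $|D\varphi|\le A\rho^{-1}$ in $\R^N$, then
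\begin{equation}\label{interp}
|\Ds\varphi|\le CA\rho^{-2s}.
\end{equation}
This follows by splitting \eqref{defDs} at $|z|=\rho$ and using $2s>1$.

We quote two results of \cite{BT}. The Hamiltonian there is $\frac1m|Du|^m$, which becomes ours after multiplying $u,f,\lambda$ by a constant.

\begin{teo}[{\cite[Theorems 1.1 and 2.1]{BT}}]\label{teoBT}\

\noindent$(a)$ Under \eqref{H}, the number $\lambda_-(f)$ in \eqref{crit} is finite and belongs to $\Sigma(f)$. The solution of \eqref{E} with $\lambda=\lambda_-(f)$ is unique up to an additive constant.

\noindent$(b)$ Let $g$ be continuous, and let $w\in C(\R^N)\cap L^1_\omega$ be a viscosity solution of $\F[w]=g$ in $B_3$, with
$$\|w\|_{L^\infty(B_3)}+\|w\|_\omega+\|g\|_{L^\infty(B_3)}\le K.$$
Then $w$ is Lipschitz in $B_1$, with a constant depending only on $N,s,m,K$.
\end{teo}

By $(b)$ and the interior estimates for $\Ds$ (see \cite{CS,S}), viscosity solutions of \eqref{E} in $C(\R^N)\cap L^1_\omega$ belong to $\X$. So nothing is lost by working with classical solutions. It is immediate from \eqref{crit} that $\lambda_-(f)=\min\Sigma(f)$, that $\lambda_-(f)$ is nondecreasing in $f$, and that $|\lambda_-(f)-\lambda_-(g)|\le\sup|f-g|$.

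\subsection{Barriers.}

\begin{lema}\label{lemalower}
Assume \eqref{H}, and let $(u,\lambda)$ be an ergodic pair with $\inf u=0$. Then $u(x)\ge c|x|^{1+\beta/m}$ for all large $|x|$. In particular, $u$ vanishes at some point $x_0$, and
\begin{equation}\label{L1}
f(x_0)\le\lambda,\qquad \|u\|_\omega\le C_{N,s}^{-1}\jb{x_0}^{N+2s}(\lambda-\min f).
\end{equation}
\end{lema}

\begin{proof}
There are $c_0>0$ and $R_0\ge1$ such that $f(y)-\lambda\ge c_0|y|^\beta$ for $|y|\ge R_0$. Suppose that $R=|x|/4\ge R_0$, and set $\varphi(y)=cR^{1+\beta/m}\eta((y-x)/R)$. If $u(x)<\varphi(x)$, then $\varphi-u$ has a positive global maximum at some $y\in B_{2R}(x)$. By \eqref{touch} and \eqref{interp},
$$c_0R^\beta\le\F[u](y)\le\F[\varphi](y)\le C\big(cR^{1+\beta/m-2s}+c^mR^\beta\big)\le C(c+c^m)R^\beta .$$
This is false for small $c$, which proves the lower bound. At a minimum point $x_0$, the equation reads
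$$C_{N,s}\int_{\R^N} \frac{u(y)}{|y-x_0|^{N+2s}}\,dy=\lambda-f(x_0).$$
Since $|y-x_0|\le\jb{y}\jb{x_0}$, we obtain \eqref{L1}.
\end{proof}

A pair with $\min u=0$ will be called \textsl{normalized}.

\subsection{Regularity estimates.}
We use the following mean value inequality. If $w\in\X$ and $\Ds w\le A$ in $B_\rho(y)$, with $A\ge0$, then
\begin{equation}\label{mv}
w(y)\le CA\rho^{2s}+C\rho^{2s}\int_{\R^N}\frac{|w(z)|}{(\rho+|z-y|)^{N+2s}}\,dz .
\end{equation}
Indeed, the representation formula in the ball $B_t(y)$, $t<\rho$ (see \cite{Bu}), gives
$$w(y)\le CAt^{2s}+C\int_{|z|>t}\frac{t^{2s}|w(y+z)|}{(|z|^2-t^2)^s|z|^N}\,dz,$$
and \eqref{mv} follows by averaging over $t\in(\rho/2,\rho)$.

\begin{prop}\label{propgrad}
Let $0\le\gamma<m(2s-1)$ and $\kappa=\gamma/m$. Let $u\in\X$ be nonnegative, with $|\F[u]|\le K\jb{x}^\gamma$ and $\|u\|_\omega\le K$. Then
$$|Du(x)|\le C\jb{x}^\kappa,\qquad u(x)\le C\jb{x}^{1+\kappa},$$
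where $C$ depends only on $N,s,m,\gamma,K$.
\end{prop}

\begin{proof}
Let $u_{y,r}$ be the average of $u$ over $B_r(y)$, and set
$$G(y,r)=\Big(\fint_{B_r(y)}|Du|^m\Big)^{1/m},\qquad \mathcal T(y,r)=r^{2s-1}\int_{\R^N}\frac{|u(z)-u_{y,r}|}{(r+|z-y|)^{N+2s}}\,dz .$$
Poincar\'e's inequality on successive dyadic balls gives
\begin{equation}\label{poinc}
\fint_{B_{2^jr}(y)}|u-u_{y,r}|\le C\sum_{i=0}^j2^ir\,G(y,2^ir),\qquad
\mathcal T(y,r)\le C\sum_{i\ge0}2^{-i(2s-1)}G(y,2^ir),
\end{equation}
the second inequality being a consequence of the first. Fix $R\ge4$ and define
$$\ell=R^\kappa,\qquad\rho=\ell^{-\frac{m-1}{2s-1}}\le1,\qquad\mbox{so that}\quad\rho^{1-2s}\ell=\ell^m .$$

\smallskip\noindent\textit{Step 1: integral estimates.}
Multiply $\F[u]$ by $r^{-N}\eta((\cdot-y)/r)$ and integrate. Since $|\Ds\eta(z)|\le C(1+|z|)^{-N-2s}$, for every constant $a$ we get
\begin{equation}\label{cacc}
G(y,r)^m\le C(\jb{y}+r)^\gamma+C\int_{\R^N}\frac{|u(z)-a|}{(r+|z-y|)^{N+2s}}\,dz .
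\end{equation}
The choice $a=0$ yields
\begin{equation}\label{large}
G(y,r)\le Cr^\kappa\quad\mbox{for }r\ge\jb{y}.
\end{equation}
Hence, for fixed $y\in B_{5R}$, the number $A=\sup_{r\ge\rho}G(y,r)(R+r)^{-\kappa}$ is finite. As $\kappa<2s-1$, \eqref{poinc} gives $\mathcal T(y,r)\le CA(R+r)^\kappa$ for $r\ge\rho$. For such $r$ we also have $r^{1-2s}\le\ell^{m-1}\le(R+r)^{\kappa(m-1)}$. Thus \eqref{cacc}, with $a=u_{y,r}$, implies $A^m\le C(1+A)$. Since $m>1$, we conclude that
\begin{equation}\label{morrey}
G(y,r)+\mathcal T(y,r)\le C(R+r)^\kappa\quad\mbox{for }y\in B_{5R},\ r\ge\rho .
\end{equation}

By \eqref{poinc}, \eqref{large} and $u_{0,1}\le C$, we have $u_{0,7R}\le CR\ell$. Because $u\ge0$, it follows that $u_{y,r}\le CR\ell$ for $y\in B_{5R}$ and $R\le r\le2R$. Using \eqref{poinc} and \eqref{morrey} to descend to the radius $\rho$, we get $u_{y,\rho}\le CR\ell$ for $y\in B_{5R}$.

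\smallskip\noindent\textit{Step 2: oscillation at scale $\rho$.}
Let $\bar u$ be the convolution of $u$ with a standard mollifier supported in $B_\rho$. Step 1 shows that, for $y\in B_{5R}$,
\begin{equation}\label{moll}
0\le\bar u(y)\le CR\ell,\qquad|D\bar u(y)|+\rho|D^2\bar u(y)|\le C\ell,\qquad|\bar u(y)-u_{y,\rho}|\le C\rho\ell .
\end{equation}
Together with Poincar\'e's inequality, this gives
\begin{equation}\label{L1gap}
\fint_{B_\rho(y)}|u-\bar u|\le C\rho\ell\quad\mbox{for }y\in B_{4R}.
\end{equation}
We have $\Ds u\le C\ell^m$ in $B_{5R}$. Applying \eqref{mv} to $u-u_{y,\rho}$, for $y\in B_{4R}$, we obtain
$$u(y)-u_{y,\rho}\le C\ell^m\rho^{2s}+C\rho\,\mathcal T(y,\rho)\le C\rho\ell .$$

For the opposite bound, let $\varphi=\eta(\cdot/2R)\,\bar u$. By \eqref{moll} and \eqref{interp}, $|\F[\varphi]|\le C\ell^m$. Suppose that $M=\sup(\varphi-u)$ is positive. Since $u\ge0$, it is attained at some $y\in B_{4R}$. The integrand in \eqref{touch} is nonnegative, so we may restrict the integral to $B_\rho(y)$. Using $\varphi\le\bar u$ and \eqref{L1gap}, we find
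$$C\ell^m\ge\F[\varphi](y)-\F[u](y)\ge c\rho^{-2s}\fint_{B_\rho(y)}\big(M-(\varphi-u)\big)\ge c\rho^{-2s}(M-C\rho\ell).$$
Hence $M\le C\rho\ell$. Altogether, $|u-\bar u|\le C\rho\ell$ in $B_{2R}$. In particular, $u\le CR\ell$ there.

\smallskip\noindent\textit{Step 3: rescaling.}
For $x\in B_R$, set $w(z)=(u(x+\rho z)-u_{x,\rho})/(\rho\ell)$. The choice of $\rho$ gives $\F[w](z)=\ell^{-m}\F[u](x+\rho z)$, so $|\F[w]|\le C$ in $B_3$. Step 2 and \eqref{moll} give $|w|\le C$ in $B_3$, and \eqref{morrey} gives $\|w\|_\omega\le C$. By Theorem \ref{teoBT}$(b)$, $|Dw(0)|\le C$, that is, $|Du(x)|\le C\ell$. Taking $R=4\jb{x}$ ends the proof.
\end{proof}

\section{The set of ergodic constants}\label{secset}

In this section $f$ satisfies \eqref{H}. We reach the different ergodic pairs by modifying $f$ near infinity. The \textsl{critical pair} of a source term $g$ is its normalized ergodic pair with constant $\lambda_-(g)$.

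\begin{lema}\label{lemacomp}
Let $f_j$ be locally H\"older functions such that $g\le f_j\le C\jb{x}^{\gamma'}$, where $g$ is continuous and coercive, $\gamma'<m(2s-1)$, and $g,C,\gamma'$ do not depend on $j$. Assume that, on each ball, $f_j=f$ for all large $j$. Then a subsequence of the critical pairs $(u_j,\lambda_j)$ of $f_j$ converges, locally uniformly, to a normalized ergodic pair of $f$.
\end{lema}

\begin{proof}
By \eqref{L1} and monotonicity, $\min g\le\lambda_j\le\lambda_-(C\jb{x}^{\gamma'})$. By \eqref{L1} again, the zeros of $u_j$ lie in a fixed ball and $\|u_j\|_\omega$ is bounded. Proposition \ref{propgrad} then gives $|Du_j|\le C\jb{x}^{\gamma'/m}$ and $u_j\le C\jb{x}^{1+\gamma'/m}$, uniformly in $j$. Thus $\Ds u_j$ is locally bounded. The interior estimates yield, on each ball and for large $j$, uniform bounds first in $C^{1,\alpha}$ and then in $C^{2s+\alpha}$, for some $\alpha>0$. Since $1+\gamma'/m<2s$, we can pass to the limit in the equation along a subsequence, by dominated convergence.
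\end{proof}

Fix $\gamma'\in(\gamma,m(2s-1))$ and $C_0>0$ with $f\le C_0\jb{x}^{\gamma'}$, and let
\begin{equation}\label{fj}
f_j=\eta(x/j)f+(1-\eta(x/j))\,C_0\jb{x}^{\gamma'}\ \ge f .
\end{equation}

\begin{prop}\label{propmax}
There is a normalized ergodic pair $(u_+,\lambda_+)$ such that $\lambda\le\lambda_+\le\lambda_-(f_j)$ for all $\lambda\in\Sigma(f)$ and all $j$. Moreover, if $U\in\X$ satisfies $U\le C\jb{x}^{1+\gamma/m}$ and $f-\F[U]$ is coercive, then $U-u_+$ is bounded from above.
\end{prop}

\begin{proof}
Let $(u_j,\lambda_j)$ be the critical pair of \eqref{fj}, and let $(u_+,\lambda_+)$ be a limit given by Lemma \ref{lemacomp}. By Lemma \ref{lemalower}, applied to $f_j$, we have $u_j\ge c|x|^{1+\gamma'/m}$ near infinity. If $(u,\lambda)$ is an ergodic pair of $f$, then $u\le C\jb{x}^{1+\gamma/m}$ by Proposition \ref{propgrad}, so $u-u_j$ attains its maximum. At that point \eqref{touch} gives $f-\lambda\ge f_j-\lambda_j$. Hence $\lambda\le\lambda_j$ for every $j$. This applies in particular to $\lambda=\lambda_+$, and in the limit it gives $\lambda\le\lambda_+$.

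Likewise, $U-u_j$ attains its maximum at a point $x_j$, where $f-\F[U]\le\lambda_j$. So the sequence $x_j$ is bounded, and $U-u_j\le U(x_j)\le C$ uniformly in $j$. It remains to pass to the limit.
\end{proof}

The next statement is a whole-space counterpart of the minimality property in \cite{QT}.

\begin{prop}\label{propmin}
Assume $f\ge1$. Let $V$ be continuous, with $V\ge c|x|^p$ for some $p>1$. Suppose that there is $R_*$ such that $\F[\varphi](x)\ge f(x)$ whenever $\varphi\in\X$ and $\varphi-V$ has a global maximum at a point $x$ with $|x|\ge R_*$. Then $u_--V$ is bounded from above.
\end{prop}

\begin{proof}
Choose $0<\gamma''\le\gamma$ with $1+\gamma''/m<p$, and let $(u^j,\lambda^j)$ be the critical pair of $f^j=\min\{f,j\jb{x}^{\gamma''}\}$. Then $1\le\lambda^j\le\lambda_-(f)$. By Lemma \ref{lemacomp}, a subsequence converges to a normalized pair of $f$ whose constant is at most $\lambda_-(f)$. By Theorem \ref{teoBT}$(a)$, this pair is $(u_-,\lambda_-)$.

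Proposition \ref{propgrad} gives $u^j\le C_j\jb{x}^{1+\gamma''/m}$, so $u^j-V$ attains its maximum at some $x_j$. Since $\F[u^j]\le f-1$, we must have $|x_j|<R_*$. Therefore $u^j-V\le\sup_{B_{R_*}}u^j$, and we let $j\to\infty$ along the subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo1}]
The gradient bound is Proposition \ref{propgrad}. We know that $\lambda_-$ and $\lambda_+$ are the least and greatest elements of $\Sigma(f)$. Let $\lambda_-<\lambda<\lambda_+$, and set $f_{j,t}=\min\{f_j,f+t\}$ for $t\ge0$, with $f_j$ as in \eqref{fj}. The map $t\mapsto\lambda_-(f_{j,t})$ is continuous and nondecreasing, and equals $\lambda_-$ at $t=0$. By Lemma \ref{lemacomp}, its limit as $t\to\infty$ belongs to $\Sigma(f_j)$, so this limit is at least $\lambda_-(f_j)\ge\lambda_+$. Hence $\lambda_-(f_{j,t_j})=\lambda$ for some $t_j$. Since $f_{j,t_j}=f$ in $B_j$, Lemma \ref{lemacomp} shows that $\lambda\in\Sigma(f)$.

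Finally, let $(u,\lambda)$ be an ergodic pair. If $\lambda=\lambda_-$, then $u-u_-$ is constant. Conversely, suppose that $u\le C(1+u_-)$. For small $\alpha>0$, the function $v=(1+\alpha)u_--\alpha u$ is bounded from below. As $u_-$ is a convex combination of $v$ and $u$,
$$\F[v]\ge(1+\alpha)\F[u_-]-\alpha\F[u]=f-\big(\lambda_--\alpha(\lambda-\lambda_-)\big).$$
The definition \eqref{crit} now forces $\lambda\le\lambda_-$.
\end{proof}

\section{Uniqueness of the ergodic pair}\label{secuniq}

Assume \eqref{H}, and let $(u,\lambda)$ be an ergodic pair. Adding constants to $f$, $\lambda$ and $u$, we may suppose that $f\ge c\jb{x}^\beta$ and $\min u=1$. With $\kappa=\gamma/m$, Lemma \ref{lemalower} and Proposition \ref{propgrad} give
\begin{equation}\label{bounds}
c\jb{x}^{1+\beta/m}\le u\le C\jb{x}^{1+\kappa},\qquad|Du|\le C\jb{x}^\kappa .
\end{equation}
We shall turn $u$ into a bounded subsolution at an arbitrarily small cost.

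\begin{lema}\label{lemaconcave}
If $\gamma\le\gamma_\beta$, then for each $\eps>0$ there is a bounded $v\in\X$ with $\F[v]\le f-\lambda+\eps$.
\end{lema}

\begin{proof}
For $\delta,\tau\in(0,1)$, define $\chi$ on $[1,\infty)$ by $\chi(1)=0$ and $\chi'(t)=(1-\delta-\tau\log t)_+$. Then $\chi$ is bounded and $C^{1,1}$, with $-\tau/t\le\chi''\le0$ a.e. Let $v=\chi(u)\in\X$ and $\theta=\chi'(u)\in[0,1-\delta]$. We have $\Ds v=\theta\Ds u+E$, where
$$E(x)=C_{N,s}\int_{\R^N}\frac{B(u(x),u(x+z))}{|z|^{N+2s}}\,dz,\qquad B(a,b)=\chi(a)+\chi'(a)(b-a)-\chi(b).$$
By Taylor's formula, for each $q\in(1,2]$ and all $a,b\ge1$,
\begin{equation}\label{breg}
0\le B(a,b)\le\tau\int_a^b\frac{b-t}t\,dt=\tau\Big(b\log\frac ba-b+a\Big)\le C_q\,\tau a\Big|\frac{b-a}a\Big|^q .
\end{equation}

Fix $x$, and put $a=u(x)$, $\ell=\jb{x}^\kappa$ and $r=a/\ell$. By \eqref{bounds}, $r\le C\jb{x}$, so that $r^\kappa\le C\ell$. Also $|u(x+z)-a|\le C|z|(\ell+|z|^\kappa)$. Therefore
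$$\frac{|u(x+z)-a|}a\le C\frac{|z|}r\quad\mbox{if }|z|\le r,\qquad\frac{|u(x+z)-a|}a\le C\Big(\frac{|z|}r\Big)^{1+\kappa}\quad\mbox{if }|z|\ge r .$$
Use \eqref{breg} with $q=2$ in the first region, and with some $q>1$ such that $q(1+\kappa)<2s$ in the second. This gives
$$E(x)\le C\tau ar^{-2s}=C\tau\ell^{2s}a^{1-2s}\le C\tau\jb{x}^{2s\gamma/m-(2s-1)(1+\beta/m)} .$$
The last exponent is at most $\beta$ precisely when $\gamma\le\gamma_\beta$. Hence $E\le C_*\tau f$, with $C_*$ independent of $\delta$ and $\tau$.

Take $\tau$ small and $\delta=C_*\tau$. Since $\theta^m\le\theta$, we get $\F[v]\le\theta(f-\lambda)+\delta f$, that is,
$$f-\F[v]\ge(1-\delta)\lambda+(1-\delta-\theta)(f-\lambda).$$
The last product is nonnegative where $f\ge\lambda$. On the compact set $\{f\le\lambda\}$ we have $0\le1-\delta-\theta\le\tau\log u\le C\tau$. Thus $\F[v]\le f-\lambda+C\tau$ in $\R^N$.
\end{proof}

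In one variable, the gradient itself can be cut off, and no further restriction on $\gamma$ is needed.

\begin{lema}\label{lemaradial}
If $N=1$, or if $f$ is radial, then for each $\eps>0$ there is a bounded $v\in\X$ with $\F[v]\le f-\lambda+\eps$.
\end{lema}

\begin{proof}
If $N=1$, let $w=u$. Otherwise, let $w$ be the average of $u$ over the orthogonal group. In both cases $w\in\X$, $|Dw|\le C\jb{x}^\kappa$ and, by convexity, $\F[w]\le f-\lambda$. Let $\xi=\eta(\cdot/R)$, with $R\ge1$ so large that $f\ge\lambda$ outside $B_R$. Since $w$ depends only on $x\in\R$, or only on $|x|$, there is a bounded $v\in\X$ with $Dv=\xi Dw$. Then $\Ds v=\xi\Ds w+E$, where
$$E(x)=-C_{N,s}\int_{\R^N}\int_0^1\big(\xi(x+tz)-\xi(x)\big)\,Dw(x+tz)\cdot z\,dt\,\frac{dz}{|z|^{N+2s}} .$$
If $|x|\le4R$, the inner integral is bounded by $C\min\{1,|z|/R\}(R+|z|)^\kappa|z|$. If $|x|>4R$, it vanishes for $|z|\le2R$, and is bounded by $CR^\kappa|z|$ otherwise. In either case $|E(x)|\le CR^{1+\kappa-2s}$. Consequently,
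$$\F[v]\le\xi(f-\lambda)+CR^{1+\kappa-2s}\le f-\lambda+CR^{1+\kappa-2s}.$$
As $1+\kappa<2s$, it suffices to take $R$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo2}]
Let $v$ be given by Lemma \ref{lemaconcave} or Lemma \ref{lemaradial}. Since $u_-$ is coercive, $v-u_-$ attains its maximum. There \eqref{touch} gives $f-\lambda+\eps\ge f-\lambda_-$. As $\eps$ is arbitrary, $\lambda=\lambda_-$, and Theorem \ref{teoBT}$(a)$ shows that $u-u_-$ is constant.
\end{proof}

\section{Failure of uniqueness above the threshold}\label{secnon}

Let $N\ge2$ and $\gamma_\beta<\gamma<m(2s-1)$. Increasing $\beta$ slightly only strengthens \eqref{H}, so we assume $\beta>0$. The inequality $\gamma_\beta<m(2s-1)$ implies $\beta<2s-1$. We construct $f$ together with functions $U$ and $V$ to which Propositions \ref{propmax} and \ref{propmin} apply, and such that $U/V$ is unbounded.

\subsection{The construction.}
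For $\eps>0$, let
$$p=1+\frac\beta m+11\eps,\qquad\sigma=\frac{p-\beta}{2s}.$$
At $\eps=0$ we have $p<2s$ and $m(p-\sigma)=\gamma_\beta$. Since $\beta<\gamma_\beta<\gamma$, we can fix $\eps>0$ such that
\begin{equation}\label{epsilon}
p+4\eps<2s,\qquad\beta+10\eps\le\gamma,\qquad m(p+7\eps-\sigma)\le\gamma .
\end{equation}
Then $0<\sigma<1$ and $p+4\eps\le1+\gamma/m$. For a number $Q\ge8$ to be chosen, put $R_k=Q^k$ and
\begin{equation}\label{scales}
\begin{gathered}
r_k=R_k^\sigma,\qquad\delta_k=R_k^{\sigma-3\eps},\qquad d_k=Q^{\frac{\beta+3\eps}{N-1+2s}}\,r_{k+1},\\
a_k=R_k^{p+4\eps},\qquad b_k=R_k^{p+2\eps},\qquad L_k=R_k^{p-1+\eps}.
\end{gathered}
\end{equation}
Note that $r_k^{2s}=R_k^{p-\beta}$. We consider only indices $k\ge k_0$, where $k_0$ depends on $Q$ and is so large that
\begin{equation}\label{order}
2\delta_k\le r_k\le r_{k+1}\le d_k\le R_k,\qquad 2QR_k^{p+\eps}\le b_k .
\end{equation}

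Write $x=(x_1,x')\in\R\times\R^{N-1}$ and $t_k=R_{k+1}-d_k$. Define the \textsl{tubes} $T_k$ and the \textsl{spots} $S_k\subset T_k$ by
$$T_k=\{R_k<x_1<t_k,\ |x'|<r_k\},\qquad P_k=(t_k-r_k,0),\qquad S_k=\overline{B_{r_k/4}(P_k)} .$$
Let $\zeta$ be smooth and nondecreasing, with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[1,\infty)$, and set
$$h_k(x)=\zeta\Big(\frac{x_1-R_k}{\delta_k}\Big)\,\zeta\Big(\frac{t_k-x_1}{\delta_k}\Big)\,\zeta\Big(\frac{r_k-|x'|}{\delta_k}\Big).$$
The function $h_k$ is smooth, vanishes outside $T_k$, and satisfies $\delta_k|Dh_k|+\delta_k^2|D^2h_k|\le C$. It equals $1$ in $B_{r_k/2}(P_k)$. The \textsl{wall} $W_k=T_k\cap\{h_k<1\}$ lies within distance $\delta_k$ of $\partial T_k$. Each of the three factors is nonincreasing in $|x'|$ and along rays issuing from $P_k$, so
\begin{equation}\label{mono}
(0,x')\cdot Dh_k(x)\le0,\qquad(x-P_k)\cdot Dh_k(x)\le0 .
\end{equation}

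For $x\in S_k$, let $I_k(x)=\Ds h_k(x)$ and $J_k(x)=-\Ds h_{k+1}(x)$.

\begin{lema}\label{lemarates}
There is $C_1\ge1$, depending only on $N$ and $s$, such that on $S_k$
$$C_1^{-1}\le r_k^{2s}I_k\le C_1,\qquad C_1^{-1}\le Q^{p+3\eps}r_k^{2s}J_k\le C_1 .$$
\end{lema}

\begin{proof}
We have $I_k(x)=C_{N,s}\int(1-h_k(y))|x-y|^{-N-2s}dy$. The function $1-h_k$ vanishes in $B_{r_k/4}(x)$ and equals $1$ where $|y'|\ge r_k$. This proves the first pair of bounds.

Next, $J_k(x)=C_{N,s}\int h_{k+1}(y)|x-y|^{-N-2s}dy$. In $T_{k+1}$ we have $y_1-x_1\ge d_k$ and $|y'|<r_{k+1}$. On the other hand, $h_{k+1}(y)=1$ and $|x-y|\le5d_k$ whenever $d_k<y_1-R_{k+1}<2d_k$ and $|y'|<r_{k+1}/2$. Hence $J_k$ is comparable, with constants depending only on $N$ and $s$, to
$$r_{k+1}^{N-1}d_k^{1-N-2s}=r_{k+1}^{-2s}Q^{-\beta-3\eps}=r_k^{-2s}Q^{-p-3\eps}.\qedhere$$
\end{proof}

We now fix $Q\ge8$ with $Q^\eps\ge2C_1^2$, and then $k_0$. From here on, constants may depend on $Q$, but not on $k$. By \eqref{scales} and Lemma \ref{lemarates},
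\begin{equation}\label{balance}
a_kI_k-a_{k+1}J_k\le0,\qquad b_kI_k-b_{k+1}J_k\ge\frac{R_k^{\beta+2\eps}}{2C_1}\qquad\mbox{on }S_k .
\end{equation}
These two opposite inequalities are the heart of the example.

Let $K=26$ and $\psi_k(x)=(r_k^2+|x-P_k|^2)^{1/2}$, and define
\begin{gather*}
V_0(x)=|x|^p-\tfrac12|x'|\,|x|^{p-1},\qquad\Theta_k=\min\big\{Ka_kh_k,\ b_k+L_k\psi_k+Ka_k(1-h_k)\big\},\\
U=\sum_{k\ge k_0}a_kh_k,\qquad V=V_0+\sum_{k\ge k_0}\Theta_k .
\end{gather*}
We have $0\le\Theta_k\le Ka_kh_k$, and $V\ge\frac12|x|^p$. Both $U$ and $V$ are continuous and bounded by $C\jb{x}^{p+4\eps}$, and $U$ is smooth. By \eqref{order},
\begin{equation}\label{core}
L_k\psi_k\le2QR_k^{p+\eps}\le b_k\quad\mbox{in }T_k,\qquad\mbox{and so}\qquad\Theta_k=b_k+L_k\psi_k\quad\mbox{where }h_k=1 .
\end{equation}

\subsection{Estimates for the barriers.}
The functions $V_0$ and $\Theta_k$ are not smooth. However, the next proof bounds their second differences from above, so that \eqref{defDs} has a well-defined value in $(-\infty,+\infty]$ for $x\neq0$.

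\begin{lema}\label{lemaglobal}
We have $|DU|^m\le C\jb{x}^\gamma$ and $|\Ds U|\le C\jb{x}^{\beta+10\eps}$ in $\R^N$. For $|x|\ge1$,
$$\Ds V_0(x)\ge-C,\qquad\Ds V(x)\ge-C|x|^{\beta+10\eps}.$$
\end{lema}

\begin{proof}
In $T_k$, $|DU|\le Ca_k/\delta_k=CR_k^{p+7\eps-\sigma}$, and the first bound follows from \eqref{epsilon}.

The function $V_0$ is the minimum, over $e\in\R^{N-1}$ with $|e|\le1$, of $|x|^p-\frac12(e\cdot x')|x|^{p-1}$. Hence, for $|x|=1$,
$$V_0(x+z)+V_0(x-z)-2V_0(x)\le C\min\{|z|^2,|z|^p\}.$$
By homogeneity, $\Ds V_0\ge-C|x|^{p-2s}$.

Both functions in the minimum defining $\Theta_k$ have Hessian bounded by $Ca_k\delta_k^{-2}$, since $|D^2\psi_k|\le C/r_k$ and $L_k/r_k\le a_k\delta_k^{-2}$. Therefore
$$\Theta_k(x+z)+\Theta_k(x-z)-2\Theta_k(x)\le Ca_k\min\{1,|z|^2\delta_k^{-2}\}.$$
It follows from this and \eqref{interp} that both $-\Ds\Theta_k$ and $|\Ds(a_kh_k)|$ are at most $Ca_k\delta_k^{-2s}\le CR_k^{\beta+10\eps}$. We use this bound when $R_k\le2\jb{x}$; these terms add up to at most $C\jb{x}^{\beta+10\eps}$. When $R_k>2\jb{x}$, the tube $T_k$ is at distance at least $R_k/2$ from $x$, and both quantities are at most $Ca_kR_k^{-2s}$. These terms are summable because $p+4\eps<2s$.
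\end{proof}

\begin{lema}\label{lemaspot}
For all large $k$, on $S_k$ we have $\F[U]\le0$ and $\Ds V\ge cR_k^{\beta+2\eps}$.
\end{lema}

\begin{proof}
Let $x\in S_k$. Then $DU(x)=0$, and $\Ds h_j(x)\le0$ for $j\ne k$. So $\F[U](x)\le a_kI_k-a_{k+1}J_k\le0$ by \eqref{balance}.

We turn to $V$. If $j\notin\{k,k+1\}$, then $T_j$ is at distance at least $R_j/2$ from $x$. The corresponding terms $\Ds\Theta_j(x)$ add up to at least $-C\sum_ja_jR_j^{-2s}\ge-C$. Also $\Ds V_0(x)\ge-C$.

For $j\in\{k,k+1\}$, write $\Theta_j=b_jh_j+Z_j$. By \eqref{core},
$$Z_j\le L_j\psi_j\mathbf 1_{T_j}+Ka_j\mathbf 1_{W_j}.$$
Near $x$, we have $Z_k=L_k\psi_k$ and $Z_{k+1}=0$. For $y\in W_j$, we have $|x-y|\ge c(r_j+|x_1-y_1|)$. Moreover, $W_j$ is covered by a cylindrical shell with cross-section of measure at most $C\delta_jr_j^{N-2}$, and two caps of volume at most $C\delta_jr_j^{N-1}$. Hence
$$a_j\int_{W_j}\frac{dy}{|x-y|^{N+2s}}\le Ca_j\delta_jr_j^{-1-2s}=CR_j^{\beta+\eps}.$$
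By \eqref{interp}, $L_k|\Ds\psi_k|\le CL_kr_k^{1-2s}\le CR_k^{\beta+\eps}$. By \eqref{core},
$$\int_{T_{k+1}}\frac{L_{k+1}\psi_{k+1}(y)}{|x-y|^{N+2s}}\,dy\le CR_{k+1}^{p+\eps}\,r_{k+1}^{-2s}\le CR_k^{\beta+\eps}.$$
Thus $\Ds Z_j(x)\ge-CR_k^{\beta+\eps}$ for $j=k,k+1$. Collecting all terms and using \eqref{balance},
$$\Ds V(x)\ge b_kI_k-b_{k+1}J_k-CR_k^{\beta+\eps}\ge\frac{R_k^{\beta+2\eps}}{2C_1}-CR_k^{\beta+\eps},$$
which proves the claim for large $k$.
\end{proof}

Away from the spots, the gradient term dominates.

\begin{lema}\label{lemaslope}
Let $\varphi\in C^1(\R^N)$, and suppose that $\varphi-V$ has a local maximum at a point $x\notin\bigcup_kS_k$. If $|x|$ is large enough, independently of $\varphi$, then
$$|D\varphi(x)|\ge|DU(x)|+\tfrac18|x|^{p-1}.$$
\end{lema}

\begin{proof}
The closures of the tubes are disjoint. So there is a smooth function $B$ such that $\sum_k\Theta_k\le B$ near $x$, with equality at $x$. If $x\in T_k$, we take for $B$ whichever function realizes the minimum $\Theta_k(x)$. If $x$ belongs to no $T_k$, we take $B=KU$. Then $\varphi-B-V_0$ has a local maximum at $x$. This excludes $x'=0$, because on that axis the term $-\frac12|x'||x|^{p-1}$ prevents $V_0$ from being touched from below by a $C^1$ function. Hence $V_0$ is differentiable at $x$, and
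$$\xi:=D\varphi(x)=DV_0(x)+DB(x).$$
Since $1<p<2$, we have $|DV_0(x)|\le3|x|^{p-1}$. We distinguish three cases.

\smallskip\noindent\textit{Case 1: $x$ belongs to no $T_k$.} Then $DU(x)=DB(x)=0$. By homogeneity, $|\xi|\ge pV_0(x)/|x|\ge\frac12|x|^{p-1}$.

\smallskip\noindent\textit{Case 2: $x\in T_k$ and $B=Ka_kh_k$.} Then $\xi=DV_0+KDU$. Let $e=(0,x'/|x'|)$. For large $k$, since $|x'|/|x|\le r_k/R_k\to0$,
$$e\cdot DV_0\le p|x'|\,|x|^{p-2}-\tfrac12|x|^{p-1}\le-\tfrac14|x|^{p-1}.$$
Also $e\cdot DU\le0$ by \eqref{mono}. Hence $|\xi|\ge\frac14|x|^{p-1}$, and $K|DU|\le|\xi|+3|x|^{p-1}\le13|\xi|$. As $K=26$, we get $|\xi|-|DU|\ge\frac12|\xi|\ge\frac18|x|^{p-1}$.

\smallskip\noindent\textit{Case 3: $x\in T_k$ and $B=b_k+L_k\psi_k+Ka_k(1-h_k)$.} Then $\xi=DV_0+L_kD\psi_k-KDU$. Let $e=(x-P_k)/|x-P_k|$. Since $x\notin S_k$, we have $e\cdot D\psi_k\ge1/\sqrt{17}$, and $e\cdot DU\le0$ by \eqref{mono}. Moreover, $|x|^{p-1}/L_k\to0$ uniformly in $T_k$ as $k\to\infty$. For large $k$ it follows that $|\xi|\ge L_k/5$, and $K|DU|\le|\xi|+2L_k\le11|\xi|$. Thus $|\xi|-|DU|\ge L_k/10\ge\frac18|x|^{p-1}$.
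\end{proof}

\begin{proof}[Proof of Theorem \ref{teo3}]
The function $(\F[U])_+$ is continuous, so we can choose $f\in C^\infty(\R^N)$ with
\begin{equation}\label{deff}
(\F[U])_++\jb{x}^\beta\le f\le(\F[U])_++2\jb{x}^\beta .
\end{equation}
By Lemma \ref{lemaglobal} and \eqref{epsilon}, $\jb{x}^\beta\le f\le C\jb{x}^\gamma$. Hence \eqref{H} holds and $f\ge1$. Since $f-\F[U]$ is coercive and $U\le C\jb{x}^{1+\gamma/m}$, Proposition \ref{propmax} gives
\begin{equation}\label{above}
u_+\ge U-C .
\end{equation}

Next we check the hypothesis of Proposition \ref{propmin}. Let $\varphi\in\X$, and let $\varphi-V$ have a global maximum at $x$, with $|x|$ large. By \eqref{defDs}, $\Ds\varphi(x)\ge\Ds V(x)$. If $x\in S_k$, then Lemma \ref{lemaspot} and \eqref{deff} give
$$\F[\varphi](x)\ge cR_k^{\beta+2\eps}\ge2\jb{x}^\beta\ge f(x).$$
Otherwise, Lemmas \ref{lemaglobal} and \ref{lemaslope}, with $m(p-1)=\beta+11m\eps$, give
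$$\F[\varphi](x)\ge|DU(x)|^m+8^{-m}|x|^{\beta+11m\eps}-C|x|^{\beta+10\eps}.$$
By \eqref{deff} and Lemma \ref{lemaglobal}, $f(x)\le|DU(x)|^m+C|x|^{\beta+10\eps}$. So again $\F[\varphi](x)\ge f(x)$ once $|x|$ is large, independently of $\varphi$. Proposition \ref{propmin} now gives
\begin{equation}\label{below}
u_-\le V+C .
\end{equation}

Finally, we evaluate \eqref{above} and \eqref{below} at $P_k$ and use \eqref{core}:
$$u_+(P_k)\ge R_k^{p+4\eps}-C,\qquad u_-(P_k)\le R_{k+1}^p+2b_k+C\le CR_k^{p+2\eps}.$$
Thus $u_+/(1+u_-)$ is unbounded. By Theorem \ref{teo1}, $\lambda_+>\lambda_-$, and every number in between is an ergodic constant.
\end{proof}

\end{document}
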